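\documentclass[10pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\intM}{intM}
\newcommand{\Mpz}{\intM^{(p,2)}}
\newcommand{\nmu}[1]{\lVert #1\rVert_{\mu}}
\newcommand{\nsup}[1]{\lVert #1\rVert_{\infty}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\title{On the Analyticity of Critical Points of the Generalized Integral Menger Curvature via the Inverse Function Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

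\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Steenebr\"ugge and Vorderobermeier that smooth critical points of the generalized integral Menger curvature $\Mpz$, $p\in(\frac73,\frac83)$, at fixed length are analytic. No higher derivative of the curve is estimated. Instead, the inverse function theorem expresses the shifts of the unit tangent as an analytic function of finitely many of their Fourier coefficients, and these coefficients are analytic in the shift. The argument takes place in the energy space, so it also yields the smoothness theorem of Blatt and Reiter.
\end{abstract}

\section{Introduction}

A knotted loop of rope can be laid out in many ways, and one would like to single out the best ones. Knot energies, which for curves go back to O'Hara \cite{OH91}, serve this purpose. They blow up as an embedded closed curve approaches a self-intersection, and their critical points are regarded as optimal shapes. This paper is about the regularity of such shapes.

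Gonzalez and Maddocks \cite{GM99} proposed energies built from the radius of the circle through three points of the curve. One of them is integral Menger curvature, whose regularizing and self-avoidance effects were established by Strzelecki, Szuma\'nska and von der Mosel \cite{SSvdM10}. The degeneracy of its Euler--Lagrange operator led Blatt and Reiter \cite{BR15} to a two-parameter family $\intM^{(p,q)}$. We consider its Hilbert case $q=2$, $p\in(\frac73,\frac83)$, which for a closed curve $\gamma:\R/\Z\to\R^n$ reads
\[
\Mpz(\gamma)=\iiint_{(\R/\Z)^3}
\frac{|\gamma'(x_1)|\,|\gamma'(x_2)|\,|\gamma'(x_3)|}{R^{(p,2)}(\gamma(x_1),\gamma(x_2),\gamma(x_3))}\dd x_1\dd x_2\dd x_3,
\]
where
\[
R^{(p,2)}(y_1,y_2,y_3)=\frac{\bigl(|y_1-y_2|\,|y_2-y_3|\,|y_3-y_1|\bigr)^p}{|(y_2-y_1)\wedge(y_3-y_2)|^2}.
\]
Let $\LL$ denote length. A curve $\gamma$ is a \emph{critical point with respect to fixed length} if, for some $\lambda\in\R$,
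\begin{equation}\label{eq:critical}
\frac{\mathrm d}{\mathrm d\eps}\Big|_{\eps=0}\bigl(\Mpz+\lambda\LL\bigr)(\gamma+\eps\varphi)=0
\qquad\text{for all }\varphi\in C^\infty(\R/\Z,\R^n).
\end{equation}
For a curve of length one, this holds as soon as the energy is stationary along the length-preserving variations $(\gamma+\eps\varphi)/\LL(\gamma+\eps\varphi)$. Indeed, the energy is homogeneous of degree $7-3p$, so one can take $\lambda=(3p-7)\Mpz(\gamma)$.

Blatt and Reiter showed that simple, arc-length parametrized critical points in the energy space $H^{\frac32p-2}=W^{\frac32p-2,2}$ are smooth \cite[Theorem~4]{BR15}. The step from smoothness to analyticity is due to Steenebr\"ugge and Vorderobermeier.

\begin{theorem}[{\cite[Theorem~1.2]{SV22}}]\label{thm:SV}
Let $p\in(\frac73,\frac83)$. Every simple, arc-length parametrized $\gamma\in C^\infty(\R/\Z,\R^n)$ that is critical for $\Mpz$ with respect to fixed length is analytic.
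\end{theorem}

Their proof extends a scheme developed for the M\"obius energy \cite{BV19} and for O'Hara's energies \cite{Vor21}. It starts from the decomposition of the first variation in \cite{BR15} and bounds all derivatives of the remainder by a fractional Leibniz rule and Fa\`a di Bruno's formula. The resulting recursion gains less than one derivative, so it is inserted into itself before it is compared with a majorizing differential equation. We are not aware of any other proof.

We give a proof that needs none of these steps and does not use smoothness. It therefore yields Theorem~\ref{thm:SV} and the smoothness theorem at once.

\begin{theorem}\label{thm:main}
Let $p\in(\frac73,\frac83)$. Every simple, arc-length parametrized $\gamma\in H^{\frac32p-2}(\R/\Z,\R^n)$ that is critical for $\Mpz$ with respect to fixed length is analytic.
\end{theorem}

The proof uses no result on knot energies. Its only tools beyond Fourier series are the Lax--Milgram lemma and the textbook calculus of analytic maps recalled in Appendix~\ref{sec:appendix}.

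By \cite[Theorem~1]{BR15}, a simple, arc-length parametrized $C^1$-curve has finite energy exactly if it lies in $H^{\frac32p-2}$. So we also recover \cite[Corollary~1.3]{SV22}.

\begin{corollary}
Theorem~\ref{thm:main} remains true if $\gamma\in H^{\frac32p-2}$ is replaced by $\gamma\in C^1$ and $\Mpz(\gamma)<\infty$.
\end{corollary}

The ideas we combine have a history. Deducing analyticity from a symmetry and the implicit function theorem is the parameter trick of Masuda \cite{Mas80} and Angenent \cite{Ang90}; see \cite{KRS16} for its use in a fractional problem. Obtaining regularity by writing the high modes of a solution as a function of the low ones is an idea of Hale and Raugel \cite{HR03}. A related reduction for shift-invariant nonlocal equations is due to Faye and Scheel \cite{FS18}.

In geometric knot theory, the closest work is that of D\"ohrer and Freches \cite{DF25}. In order to prove convergence of gradient flows, they show that the tangent-point energies are analytic functionals whose Hessians are Fredholm on arc-length parametrized curves, and they point out that the Fredholm property carries over to $\Mpz$. Our Lemma~\ref{lem:analytic} and Proposition~\ref{prop:garding} are counterparts of these two facts. Okabe and Schrader \cite{OS21} handle the Hessian of the bending energy by passing to a modified energy, and the modification we use is a gauge-fixing term of the familiar kind. Finally, the domain of integration and the scaling computation in Section~\ref{sec:representation} come from \cite{BR15}; we prove what we need of them.

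\subsection*{Expos\'e of the proof}

Let $T=\gamma'$ and $T_t=T(\cdot+t)$, and let $P_N$ cut off a Fourier series at frequency $N$. Suppose that, for some $N$ and some analytic map $\Psi$ with values in a space of continuous functions,
\[
T_t=\Psi(P_NT_t)\qquad\text{for all small }t.
\]
Since $P_NT_t$ is a trigonometric polynomial in $t$, the function $t\mapsto T(x+t)$ is then analytic near $0$ for every $x$, which is the theorem.

To find $\Psi$, we write the energy in terms of the tangent in Section~\ref{sec:representation}. In Section~\ref{sec:modified} we add a term that penalizes non-constant speed, and obtain an analytic functional $F$ of which every $T_t$ is a critical point. Section~\ref{sec:second} shows that the second variation of $F$ at $T$ is positive definite up to finitely many Fourier modes. In Section~\ref{sec:proof} we take for $\Psi$ the local inverse of $K^{-1}\nabla F+P_N$, with $N$ and $K$ large.

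\subsection*{Notation}

Throughout,
\[
s:=\tfrac32p-3\in(\tfrac12,1),\qquad [f]^2:=\sum_{k\in\Z}|k|^{2s}|\hat f(k)|^2,
\]
where $\hat f(k)=\int_0^1f(x)e^{-2\pi ikx}\dd x$. The space $H^s$ consists of the $L^2$-functions on $\R/\Z$ with $[f]<\infty$ and has the norm $(|\hat f(0)|^2+[f]^2)^{1/2}$. As $s>\frac12$, it embeds into $C^0$ and multiplication $H^s\times H^s\to H^s$ is bounded. We work in the real Hilbert space
\[
H:=\{h\in H^s(\R/\Z,\R^n)\mid \hat h(0)=0\}
\]
with norm $[\,\cdot\,]$ and inner product $(\cdot,\cdot)$. The truncation $P_Nh:=\sum_{|k|\le N}\hat h(k)e^{2\pi ik\,\cdot}$ is an orthogonal projection in $H$. By the Cauchy--Schwarz inequality, all $h\in H$ satisfy
\begin{equation}\label{eq:tail}
\nsup{h-P_Nh}\le\kappa_N[h],\qquad
\kappa_N:=\Bigl(\sum_{|k|>N}|k|^{-2s}\Bigr)^{1/2}\xrightarrow{N\to\infty}0 .
\end{equation}
In particular, $\nsup h\le\kappa_0[h]$.

From now on $\gamma$ is a curve as in Theorem~\ref{thm:main} and $\lambda$ is its multiplier in \eqref{eq:critical}. Thus $T:=\gamma'\in H$ and $|T|=1$. Positive constants $c,C$ may depend on $p,n,\gamma,\lambda$ and may change from line to line. We write $\delta F(u,h)$ and $\delta^2F(u,h)$ for the first and second derivative of $\eps\mapsto F(u+\eps h)$ at $0$. Recall that $|\xi\wedge\zeta|^2=|\xi|^2|\zeta|^2-\langle\xi,\zeta\rangle^2$.

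\section{Representation of the energy}\label{sec:representation}

We describe a triple of points on the circle as $x-a$, $x$, $x+b$, where $(x,a,b)$ ranges over
\[
\Omega:=\R/\Z\times D,\qquad D:=\{(a,b)\in(0,\infty)^2\mid \max\{a,b\}<1-a-b\}.
\]
Note that $a,b<\frac12$ and $a+b<\frac23$ on $D$. We use the measures
\[
\mathrm d\nu:=\frac{\mathrm da\dd b}{(ab)^{p-2}(a+b)^p}\quad\text{on }(0,\infty)^2,
\qquad \mathrm d\mu:=\mathrm dx\dd\nu\quad\text{on }\Omega,
\]
and write $\nmu{\cdot}$ for the norm of $L^2(\mu)$. To a continuous function $f$ on $\R/\Z$ we assign the following functions on $\Omega$:
\begin{gather*}
V_1f:=f(x-a),\qquad V_2f:=f(x),\qquad V_3f:=f(x+b),\\
A_1f:=\int_0^1f(x-\theta a)\dd\theta,\qquad A_2f:=\int_0^1f(x+\theta b)\dd\theta,\qquad
A_3f:=\frac{aA_1f+bA_2f}{a+b},
\end{gather*}
and $\Delta f:=A_2f-A_1f$. The maps $V_i$ and $A_i$ are linear, of norm one, from $C^0$ into the space $C_b(\Omega)$ of bounded continuous functions. Hence
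\[
U:=\bigl\{u\in C^0(\R/\Z,\R^n)\bigm|\inf\nolimits_\Omega|V_iu|>0\text{ and }\inf\nolimits_\Omega|A_iu|>0\text{ for }i=1,2,3\bigr\}
\]
is open in $C^0$. For $u\in U$ we set
\[
E(u):=\int_\Omega g(u)\,|A_1u\wedge\Delta u|^2\dd\mu,
\qquad g(u):=6\prod_{i=1}^3\frac{|V_iu|}{|A_iu|^p}.
\]

\begin{lemma}\label{lem:representation}
We have $T\in U$, and $\Mpz(\eta)=E(\eta')$ for every $\eta\in C^1(\R/\Z,\R^n)$ with $\eta'\in U$.
\end{lemma}

\begin{proof}
All values of $V_iT$ and $A_iT$ are values of the continuous function $(y,r)\mapsto\int_0^1T(y+\theta r)\dd\theta$ on the compact set $\R/\Z\times[0,\frac23]$. This function equals $T(y)$ for $r=0$ and $(\gamma(y+r)-\gamma(y))/r$ for $r>0$. It has no zero because $\gamma$ is simple, so $T\in U$.

Three points cut the circle into three arcs, and outside a null set exactly one of the arcs is the longest. The points can then be labelled in exactly one way as $x-a,x,x+b$ with $(x,a,b)\in\Omega$. Since the integrand of $\Mpz$ is symmetric, the energy is six times the integral over these triples with respect to $\mathrm dx\dd a\dd b$. With $u=\eta'$, the three chords are $aA_1u$, $bA_2u$ and $(a+b)A_3u$, and the wedge product of the first two is $ab\,A_1u\wedge\Delta u$. Inserting this gives $E(u)$.
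\end{proof}

Next we compare $\Delta f$ and the mean oscillation
\[
\omega_f(x,a,b):=\int_0^1|f(x-\theta a)-f(x)|+|f(x+\theta b)-f(x)|\dd\theta
\]
with the seminorm of $H^s$.

\begin{lemma}\label{lem:norm}
For all scalar or vector-valued $f\in H^s$,
\[
c[f]\le\nmu{\Delta f}\le\nmu{\omega_f}\le C[f].
\]
\end{lemma}

\begin{proof}
The middle inequality holds since $|\Delta f|\le\omega_f$. For the other two, note that $\nu$ is homogeneous of degree $6-3p=-2s$ and that $D\subset|k|D$ for $k\in\Z\setminus\{0\}$. Every measurable $\phi\ge0$ therefore satisfies
\begin{equation}\label{eq:scaling}
|k|^{2s}\int_D\phi\dd\nu\le\int_D\phi(|k|a,|k|b)\dd\nu\le|k|^{2s}\int_{(0,\infty)^2}\phi\dd\nu .
\end{equation}

For fixed $(a,b)$, the operator $\Delta$ multiplies $\hat f(k)$ by $m(ka,kb)$, where
\[
m(a,b):=\int_0^1e^{2\pi i\theta b}-e^{-2\pi i\theta a}\dd\theta=\overline{m(-a,-b)}.
\]
Parseval's identity and \eqref{eq:scaling} give $\nmu{\Delta f}^2\ge[f]^2\int_D|m|^2\dd\nu$. This integral is positive, because $\operatorname{Im}m>0$ on $D$.

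Similarly, the Cauchy--Schwarz inequality, Parseval's identity and $|e^{2\pi iy}-1|\le2\pi\min\{1,|y|\}$ give
\[
\int_0^1\omega_f^2\dd x\le16\pi^2\sum_{k\in\Z}\min\{1,|k|(a+b)\}^2\,|\hat f(k)|^2 .
\]
By \eqref{eq:scaling} and the substitution $(a,b)=(r\theta,r(1-\theta))$,
\[
\nmu{\omega_f}^2\le16\pi^2[f]^2\int_0^1\frac{\mathrm d\theta}{(\theta(1-\theta))^{p-2}}\int_0^\infty\frac{\min\{1,r\}^2}{r^{1+2s}}\dd r .
\]
Both integrals are finite, since $p<3$ and $0<s<1$.
\end{proof}

\section{The modified energy $F$}\label{sec:modified}

The energy is invariant under reparametrization, so its second variation cannot control tangential directions. To repair this, we define on the open subset $U\cap H$ of $H$
\[
F:=E+\lambda L+Z,\qquad L(u):=\int_0^1|u|\dd x,\qquad Z(u):=\nmu{\Delta(|u|^2)}^2 .
\]
With the symmetric matrix $M(u):=g(u)\bigl(|A_1u|^2\,\mathrm{Id}-A_1u\,(A_1u)^{\mathsf T}\bigr)$ we can write
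\begin{equation}\label{eq:quadratic}
E(u)=\int_\Omega\langle M(u)\Delta u,\Delta u\rangle\dd\mu .
\end{equation}
The point of this form is that the coefficient $M$ is controlled by the supremum norm alone.

\begin{lemma}\label{lem:analytic}
The maps $M:U\to C_b(\Omega,\R^{n\times n})$ and $L:U\to\R$ are analytic with respect to the supremum norm. The functional $F$ is analytic on $U\cap H$ with respect to the norm of $H$.
\end{lemma}

\begin{proof}
For $\beta\in\R$, the map $f\mapsto f^\beta$ is analytic on $\{f\in C_b(\Omega)\mid\inf f>0\}$, by the binomial series
\[
(f+\phi)^\beta=\sum_{j\ge0}\binom\beta jf^{\beta-j}\phi^j,\qquad\nsup\phi<\inf f .
\]
Now $M(u)$ is a product of such powers of $|V_iu|^2$ and $|A_iu|^2$ with a quadratic polynomial in $A_1u$, so $M$ is analytic. The same argument in $C^0(\R/\Z)$ applies to $L$.

The embedding $H\subset C^0$ is bounded, and so is $\Delta:H^s\to L^2(\mu)$ by Lemma~\ref{lem:norm}. Thus \eqref{eq:quadratic} exhibits $E$ as a bounded trilinear form on $C_b(\Omega)\times L^2(\mu)\times L^2(\mu)$, evaluated at three analytic functions of $u\in U\cap H$. Finally, $Z$ is a continuous polynomial of degree four on $H$, because multiplication in $H^s$ is bounded.
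\end{proof}

In particular, the gradient $\nabla F:U\cap H\to H$ is analytic.

\begin{lemma}\label{lem:critical}
For every $t\in\R$, the shift $T_t=T(\cdot+t)$ lies in $U\cap H$ and satisfies $\nabla F(T_t)=0$.
\end{lemma}

\begin{proof}
Every smooth $h\in H$ is the derivative of a smooth periodic function $\varphi$. So \eqref{eq:critical} and Lemma~\ref{lem:representation} give $\delta(E+\lambda L)(T,h)=0$. Also $\delta Z(T,h)=0$, since $Z\ge0=Z(T)$. Smooth functions are dense in $H$, hence $\nabla F(T)=0$. Shifts are linear isometries of $H$ that leave $U\cap H$ and $F$ invariant, so they map critical points to critical points.
\end{proof}

\section{Estimate of the second variation}\label{sec:second}

We now prove a G\aa rding inequality. The energy $E$ controls the normal part of $\Delta h$, and $Z$ controls the tangential part.

\begin{proposition}\label{prop:garding}
There are $c_0,C_0>0$ such that
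\[
\delta^2F(T,h)\ge c_0[h]^2-C_0\nsup h\,[h]\qquad\text{for all }h\in H.
\]
\end{proposition}

\begin{proof}
Differentiating \eqref{eq:quadratic} twice gives
\[
\delta^2E(T,h)=\int_\Omega2\langle M(T)\Delta h,\Delta h\rangle
+4\langle\delta M(T,h)\Delta T,\Delta h\rangle
+\langle\delta^2M(T,h)\Delta T,\Delta T\rangle\dd\mu .
\]
Lemma~\ref{lem:analytic} yields
\[
\nsup{\delta M(T,h)}\le C\nsup h,\qquad\nsup{\delta^2M(T,h)}+|\delta^2L(T,h)|\le C\nsup h^2 .
\]
By Lemma~\ref{lem:norm} and $\nsup h\le\kappa_0[h]$, the integrals of the last two terms, as well as $\lambda\,\delta^2L(T,h)$, are therefore at most $C\nsup h[h]$ in absolute value. In the first term we use $g(T)\ge6$, which follows from $|V_iT|=1$ and $|A_iT|\le1$. It gives $\langle M(T)\Delta h,\Delta h\rangle\ge6|A_1T\wedge\Delta h|^2$. Moreover,
\[
\Delta(|T+\eps h|^2)=2\eps\,\Delta\langle T,h\rangle+\eps^2\Delta(|h|^2),
\]
so $\delta^2Z(T,h)=8\nmu{\Delta\langle T,h\rangle}^2$. Altogether,
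\begin{equation}\label{eq:second}
\delta^2F(T,h)\ge8\bigl(\nmu{A_1T\wedge\Delta h}^2+\nmu{\Delta\langle T,h\rangle}^2\bigr)-C\nsup h[h].
\end{equation}

It remains to bound the bracket from below. At each $(x,a,b)\in\Omega$, the definitions of $A_1$, $\Delta$ and $\omega_T$ give
\[
|A_1T-T(x)|\le\omega_T,\qquad|\Delta h|\le2\nsup h,\qquad
\bigl|\Delta\langle T,h\rangle-\langle T(x),\Delta h\rangle\bigr|\le\nsup h\,\omega_T .
\]
Since $T(x)$ is a unit vector, it follows that
\[
|\Delta h|\le|T(x)\wedge\Delta h|+|\langle T(x),\Delta h\rangle|
\le|A_1T\wedge\Delta h|+|\Delta\langle T,h\rangle|+3\nsup h\,\omega_T .
\]
We square, integrate, and apply Lemma~\ref{lem:norm} to $h$ and to $T$:
\[
c[h]^2\le\nmu{A_1T\wedge\Delta h}^2+\nmu{\Delta\langle T,h\rangle}^2+C\nsup h^2 .
\]
Together with \eqref{eq:second} and $\nsup h\le\kappa_0[h]$, this proves the claim.
\end{proof}

Finitely many Fourier modes suffice to compensate for the error term.

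\begin{corollary}\label{cor:coercive}
There are $N\in\N$ and $K>0$ such that
\[
\delta^2F(T,h)+K[P_Nh]^2\ge\tfrac{c_0}2[h]^2\qquad\text{for all }h\in H.
\]
\end{corollary}

\begin{proof}
Choose $N$ with $C_0\kappa_N\le c_0/4$ and put $K:=C_0^2\kappa_0^2/c_0$. By \eqref{eq:tail} we have $\nsup h\le\kappa_N[h]+\kappa_0[P_Nh]$, and Young's inequality gives
\[
C_0\nsup h[h]\le\tfrac{c_0}4[h]^2+C_0\kappa_0[P_Nh][h]\le\tfrac{c_0}2[h]^2+K[P_Nh]^2 .
\]
Insert this into Proposition~\ref{prop:garding}.
\end{proof}

\section{Proof of the main statement}\label{sec:proof}

We can now construct the map $\Psi$ announced in the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $N$ and $K$ from Corollary~\ref{cor:coercive} and define
\[
\Phi:U\cap H\to H,\qquad\Phi(u):=K^{-1}\nabla F(u)+P_Nu .
\]
This map is analytic by Lemma~\ref{lem:analytic}, and its derivative at $T$ satisfies
\[
(\Phi'(T)h,h)=K^{-1}\delta^2F(T,h)+[P_Nh]^2\ge\frac{c_0}{2K}[h]^2 .
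\]
By the Lax--Milgram lemma, $\Phi'(T)$ is an isomorphism of $H$. Theorem~\ref{thm:IFT} provides an open neighborhood $W$ of $T$ on which $\Phi$ has an analytic inverse $\Psi:\Phi(W)\to W$.

By dominated convergence, $[T_t-T]\to0$ as $t\to0$. So there is $t_0>0$ with $T_t\in W$ for $|t|<t_0$. Lemma~\ref{lem:critical} says that $\Phi(T_t)=P_NT_t$, and hence
\[
T_t=\Psi(P_NT_t)=\Psi\Bigl(\sum_{|k|\le N}e^{2\pi ikt}\,\hat T(k)\,e^{2\pi ik\,\cdot}\Bigr)\qquad\text{for }|t|<t_0 .
\]
The argument of $\Psi$ is a trigonometric polynomial in $t$ with values in $H$. Thus $t\mapsto T_t$ is an analytic map from $(-t_0,t_0)$ to $H$. Evaluation at a point $x\in\R/\Z$ is a bounded linear map on $H$, so $t\mapsto T_t(x)=\gamma'(x+t)$ is analytic near $t=0$. As $x$ was arbitrary, $\gamma'$ is analytic, and so is $\gamma$.
\end{proof}

The size of the regularity gap between the main term and the remainder, which forces the iteration in \cite{SV22}, plays no role here. All we need from the error term in Proposition~\ref{prop:garding} is that $\kappa_N\to0$.

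\appendix

\section{Properties of analytic maps}\label{sec:appendix}

We recall the standard facts used above; see \cite[Chapter~4]{BT03} or \cite{Whi65}. Let $X,Y$ be real Banach spaces and let $O\subset X$ be open. A map $\Phi:O\to Y$ is \emph{analytic} if for each $u\in O$ there are $r>0$ and bounded $j$-linear maps $\Phi_j:X^j\to Y$ such that
\[
\sum_{j\ge0}\|\Phi_j\|\,r^j<\infty\qquad\text{and}\qquad
\Phi(u+h)=\sum_{j\ge0}\Phi_j(h,\dots,h)\quad\text{for }\|h\|<r .
\]
Bounded multilinear maps are analytic, and so are sums, tuples and compositions of analytic maps. An analytic map is infinitely often Fr\'echet differentiable, and its derivatives are analytic.

\begin{theorem}[Analytic inverse function theorem, {\cite[Section~4.5]{BT03}}]\label{thm:IFT}
Let $\Phi:O\to Y$ be analytic, let $u\in O$, and suppose that $\Phi'(u):X\to Y$ is an isomorphism. Then $\Phi$ maps some open neighborhood $W$ of $u$ bijectively onto an open set, and the inverse $\Phi(W)\to W$ is analytic.
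\end{theorem}

\end{document}
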